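\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tH}{\tilde{H}}
\DeclareMathOperator{\lk}{lk}

\title[Face numbers of $k$--CM complexes]{A $g$--theorem and a lower bound theorem for $k$--CM complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $h$--vectors of $(r-1)$--dimensional $k$--CM complexes over $\F_2$ in degrees up to $(r+1)/2^{k-1}$. Over an arbitrary field we find the minimum number of faces of cardinality $i$, for every number of vertices and all $i\le r-O(\sqrt{r+k})$. The resulting bound on $h_2$ holds for $k\le r^2-O(r\log r)$ and fails for $k\ge r^2-3r+4$. In these ranges this solves a problem of Swartz. The proofs use Frobenius splitting of face rings and generic rigidity of graphs.
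\end{abstract}

\maketitle

\section{Introduction}

Building on work of Macaulay and Reisner, Stanley showed that the $h$--vectors of Cohen--Macaulay complexes are exactly the M--sequences \cite{St1}. Baclawski then refined the Cohen--Macaulay property in the way that $k$--connectivity refines connectivity of graphs \cite{Ba}. A complex is $k$--CM if deleting fewer than $k$ vertices always leaves a Cohen--Macaulay complex of the same dimension. Spheres are $2$--CM. Examples with larger $k$ come from skeleta of spheres, geometric lattices with long lines, and matroids without small cocircuits. The last family includes the complexes which govern the reliability of networks of girth at least $k$.

Swartz asked what the higher connectivity implies for face numbers \cite{Sw}. His Problem 4.6 asks for the minimum of $h_i$ over all $(r-1)$--dimensional $k$--CM complexes with $n$ vertices, and whether one complex attains the minima. He solved it for independence complexes of matroids when $n$ is sufficiently large \cite[Theorem 6.9]{Sw}. His Problem 6.3 asks whether $2$--CM complexes satisfy the inequalities of the $g$--theorem.

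Much is now known when $k=2$. Following Kalai's approach through rigidity \cite{Ka}, Nevo extended Barnette's lower bound theorem \cite{Bar} to $2$--CM complexes \cite{Ne}. After the work of Adiprasito \cite{Ad} and of Papadakis and Petrotou \cite{PP} on spheres, the $g$--inequalities for $2$--CM complexes were obtained in \cite{APP}. Larson and Stapledon classified the differences $h_{r-i}-h_i$ \cite{LS}. For larger $k$ there are further bounds for flag and balanced complexes \cite{AW,BK}. However, we know of no earlier analogue for $k\ge3$ of either the $g$--theorem or the sharp lower bound theorem.

Our purpose is to prove both. The codimension $k-1$ skeleton of a Cohen--Macaulay complex is $k$--CM, and we show that in a range of degrees these skeleta dictate the face numbers of all $k$--CM complexes. Theorem \ref{g-theorem} says that for $m\le (r+1)/2^{k-1}$, the integers $h_0,\dots,h_m$ begin the $h$--vector of an $(r-1)$--dimensional $k$--CM complex over $\F_2$ if and only if the first $m+1$ coefficients of
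$$(1-t)^{k-1}(h_0+h_1t+\dots+h_mt^m)$$
form an M--sequence. The same method gives the minimum of $h_i$ in a range about twice as long (Corollary \ref{h bound}).

Theorem \ref{LBT} holds over every field and allows $k$ to be much larger. Put $d=r+k-2$. It states that the number $f_i$ of faces of cardinality $i$ satisfies
$$f_i\ge\binom{d+1}{i}+(n-d-1)\binom{d}{i-1}\qquad\text{for }\ 2\le i\le r-\sqrt d-7\ln d-2.$$
For every $n$ a single complex attains all of these bounds. The case $i=2$ is equivalent to Swartz's problem for $h_2$. It applies when $k\le r^2-O(r\log r)$, while the inequality is false once $k\ge r^2-3r+4$. The main step is to show that the graph of the complex is generically $d$--rigid. Outside the stated ranges we do not determine the minimum of $h_i$.

Sections \ref{enumeration} and \ref{skeleta} contain the enumerative and topological preliminaries and the examples. The $g$--theorem is proved in Section \ref{rings} and the lower bound theorem in Section \ref{rigidity}. These two sections are independent of each other.

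Unless we say otherwise, $\Delta$ is a simplicial complex of dimension $r-1\ge0$ on a set $V$ of $n$ vertices, and $d=r+k-2$. The link of a face $F$ is $\lk F$, and $\Delta-A$ consists of the faces disjoint from $A$. We abbreviate $F\cup\{w\}$ to $F+w$.

\section{Face enumeration}\label{enumeration}

Let $f_i(\Delta)$ count the faces of cardinality $i$. Thus $f_1=n$ and $f_2$ is the number of edges. The $h$--vector is defined by
\begin{equation}\label{series}
\frac{h_0+h_1t+\dots+h_rt^r}{(1-t)^r}=\sum_{i=0}^r f_i\,\frac{t^i}{(1-t)^i}.
\end{equation}
Both sides equal the Hilbert series of the face ring of $\Delta$. We write $h(t)$ for the numerator on the left, and $g_i^{(j)}(\Delta)$ for the coefficient of $t^i$ in $(1-t)^jh(t)$.

An {\it M--sequence} is an initial segment of the Hilbert function of a standard graded algebra over a field. By Macaulay's theorem these are the sequences of non--negative integers with $g_0=1$ and $g_{i+1}\le g_i^{\langle i\rangle}$ for $i\ge1$; see \cite[Section II.2]{St2}. Appending zeros to an M--sequence gives another one.

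\begin{thm}\cite{St1}\label{stanley}
Every M--sequence $(h_0,\dots,h_r)$ is the $h$--vector of a shellable complex of dimension $r-1$.
\end{thm}

Bounds on the edges of links give bounds on larger faces. This is the reduction of McMullen, Perles and Walkup (see \cite{Ka}), which we need in the following form.

\begin{lem}\label{MPW}
Let $2\le i\le d+1$. Suppose that every face $F$ with $|F|\le i-2$ satisfies
$$f_2(\lk F)\ge(d-|F|)f_1(\lk F)-\binom{d-|F|+1}{2}.$$
Then $f_i(\Delta)\ge\binom{d+1}{i}+(n-d-1)\binom{d}{i-1}$.
\end{lem}

\begin{proof}
Summing over the faces of cardinality $j\le i-2$ gives
$$\binom{j+2}{2}f_{j+2}\ge(d-j)(j+1)f_{j+1}-\binom{d-j+1}{2}f_j.$$
Put $\phi_j=f_j/\binom{d+1}{j}$ and divide by $\binom{d-j+1}{2}\binom{d+1}{j}$. The result is $\phi_{j+2}\ge2\phi_{j+1}-\phi_j$. So $\phi_0,\dots,\phi_i$ is convex, and
$$\phi_i\ge\phi_0+i(\phi_1-\phi_0)=1+\frac{i(n-d-1)}{d+1}.$$
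Now multiply by $\binom{d+1}{i}$.
\end{proof}

\section{$k$--CM complexes and skeleta}\label{skeleta}

Fix a field of coefficients for homology. The complex $\Delta$ is {\it Cohen--Macaulay} if $\tH_{q-1}(\lk F)=0$ for all faces $F$ and all $0\le q<r-|F|$. The case $q=0$ says that $\Delta$ is pure. Shellable complexes are Cohen--Macaulay over every field.

\begin{defn}
The complex $\Delta$ is $k$--CM if $\Delta-A$ is Cohen--Macaulay and has dimension $r-1$ whenever $|A|\le k-1$.
\end{defn}

Links in a $k$--CM complex are $k$--CM. The field in \cite{Sw} is $\Q$. A complex which is $k$--CM over $\F_2$ is $k$--CM over $\Q$, but not conversely. The next two facts are known (compare \cite{Ba,Fl}). Their short proofs are included to fix the numerical ranges.

\begin{lem}\label{vanishing}
Let $\Delta$ be $k$--CM, $k\ge1$. If $0\le q\le r-1$ and $|A|+q\le d$, then $\tH_{q-1}(\Delta-A)=0$.
\end{lem}

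\begin{proof}
We use induction on $|A|$. For $|A|\le k-1$ this is part of the definition. Otherwise $q\le r-2$. Choose $v\in A$ and let $A'=A\setminus\{v\}$. The complex $\Delta-A'$ is obtained from $\Delta-A$ by attaching a cone over $\lk v-A'$, so
$$\tH_{q-1}(\lk v-A')\longrightarrow\tH_{q-1}(\Delta-A)\longrightarrow\tH_{q-1}(\Delta-A')$$
is exact. The outer terms vanish by the induction hypothesis for $\lk v$ and for $\Delta$.
\end{proof}

\begin{prop}\label{skeleton}
Let $\Gamma$ be a Cohen--Macaulay complex of dimension $d=r+k-2$, and let $\Delta$ consist of its faces with at most $r$ vertices. Then $\Delta$ is $k$--CM and $g_i^{(k-1)}(\Delta)=h_i(\Gamma)$ for $i\le r$.
\end{prop}

\begin{proof}
Let $|A|\le k-1$, $F\in\Delta-A$ and $0\le q<r-|F|$. The link of $F$ in $\Delta-A$ has the same $\tH_{q-1}$ as $\lk_\Gamma F-A$. Since $|A|+q\le d-|F|$, this group vanishes by Lemma \ref{vanishing} applied to the $1$--CM complex $\lk_\Gamma F$. For the second claim, the series (\ref{series}) of $\Delta$ and $\Gamma$ agree through degree $r$. Multiply both by $(1-t)^{d+1}$.
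\end{proof}

From now on $k\ge2$. A $k$--CM complex has $n\ge d+1$. For any such $n$, let $\Gamma$ be the join of a simplex on $d$ vertices with $n-d$ isolated points. Its $h$--polynomial is $1+(n-d-1)t$. Denote its $(r-1)$--skeleton by $\Sigma(r,n,k)$. This complex is $k$--CM over every field, and for $1\le i\le r$,
\begin{align*}
h_i(\Sigma(r,n,k))&=\binom{i+k-2}{i}+(n-d-1)\binom{i+k-3}{i-1},\\
f_i(\Sigma(r,n,k))&=\binom{d+1}{i}+(n-d-1)\binom{d}{i-1}.
\end{align*}
For $i<r$ these agree with the numbers of the extremal matroid in \cite[Theorem 6.9]{Sw}. They are not always minimal.

\begin{prop}\label{failure}
Let $r\ge3$, $k\ge r^2-3r+4$ and $n=k+2r-2$. Some $(r-1)$--dimensional complex with $n$ vertices is $k$--CM over every field and has smaller $f_2$ and $h_2$ than $\Sigma(r,n,k)$. In particular, it has $g_2^{(k-1)}<0$.
\end{prop}

\begin{proof}
Choose $\lfloor n/2\rfloor$ disjoint pairs of vertices. Let $\Delta$ consist of the sets of at most $r$ vertices which contain none of the pairs. This is the independence complex of a truncated partition matroid. A hyperplane has at most $2(r-1)=n-k$ elements, so deleting fewer than $k$ elements leaves a matroid of rank $r$. As independence complexes are shellable, $\Delta$ is $k$--CM. It has $\lfloor n/2\rfloor\ge\binom r2+1$ non--edges, whereas $\Sigma(r,n,k)$ has $\binom{n-d}{2}=\binom r2$. For fixed $r,n,k$ the numbers $f_2,h_2,g_2^{(k-1)}$ differ by constants, and $g_2^{(k-1)}(\Sigma(r,n,k))=0$.
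\end{proof}

\section{Face rings in characteristic two}\label{rings}

In this section $\Delta$ is $k$--CM over $\F_2$. Let $K$ be the field of rational functions over $\F_2$ in variables $a_{jv}$, where $1\le j\le d+1$ and $v\in V$. Let $R$ be the face ring of $\Delta$, that is, the quotient of $S=K[x_v:v\in V]$ by the monomials whose supports are not faces. Let $\m$ be the ideal of $R$ generated by the $x_v$. Set
$$\theta_j=\sum_{v\in V}a_{jv}x_v,\qquad B^e=R/(\theta_1,\dots,\theta_e).$$
The forms $\theta_1,\dots,\theta_r$ are a system of parameters, so by Reisner's theorem they are a regular sequence \cite{St2}. We will show that the remaining $k-1$ forms continue to behave as a regular sequence in low degrees. The argument alternates between two lemmas. The first passes from injectivity to the vanishing of the {\it socle}, the set of elements annihilated by $\m$. The second passes from vanishing of the socle to injectivity of the next form.

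\begin{lem}\label{socle}
Let $e\le d$ and $0\le q\le r-1$. Suppose that multiplication by $\theta_j$ is injective from $B^{j-1}_{q+1}$ to $B^{j-1}_{q+2}$ for all $j\le e$. Then the socle of $B^e$ is zero in degree $q$.
\end{lem}

\begin{proof}
For a graded $S$--module $N$ put $C^i(N)_q=\bigwedge^iK^V\otimes N_q$. If $(\epsilon_v)$ is the standard basis of $K^V$, the Koszul differential
$$\kappa(\omega\otimes y)=\sum_v(\epsilon_v\wedge\omega)\otimes x_vy$$
maps $C^i(N)_q$ to $C^{i+1}(N)_{q+1}$. Let $H^i(N)_q$ be the cohomology at $C^i(N)_q$. Then $H^0(N)$ is the socle of $N$. Self--duality of the Koszul complex and Hochster's formula \cite[Section II.4]{St2} give
$$H^i(R)_q\cong\operatorname{Tor}^S_{n-i}(R,K)_{n-i+q}\cong\bigoplus_{|A|=i-q}\tH^{q-1}(\Delta-A;K).$$
By Lemma \ref{vanishing} this is zero for $i\le d$.

We show by induction on $j\le e$ that $H^i(B^j)_q=0$ for $i\le d-j$. Put $N=B^{j-1}$, so that $H^i(N)_q=H^{i+1}(N)_q=0$. Let $z\in C^i(N)_q$ lift a cocycle of $B^j$. Then $\kappa z=\theta_jy$ for some $y\in C^{i+1}(N)_q$. Since $\theta_j\kappa y=0$, the injectivity hypothesis gives $\kappa y=0$. Hence $y=\kappa y'$ for some $y'$. Now $z-\theta_jy'$ is a cocycle of $N$, and therefore a coboundary. So the image of $z$ is a coboundary. The lemma is the case $j=e$, $i=0$.
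\end{proof}

The idea of studying squares in characteristic two by differentiating with respect to the $a_{jv}$ is due to Papadakis and Petrotou \cite{PP}, as is the passage from there to the Lefschetz property. See also \cite{APP,KX}. Those arguments use a degree map on $B^r_r$ associated with a cycle, which in general does not descend to $B^e$ for $e>r$. In its place we use the Frobenius splitting of $R$ \cite{HR}.

\begin{lem}\label{frobenius}
Let $e\le d$, $J=(\theta_1,\dots,\theta_e)$ and $\ell=\theta_{e+1}$. Suppose that the socle of $B^e$ is zero in all degrees less than $\sigma$. If $u\in R_i$, $m\ge0$, $2i+m\le\sigma$ and $\ell^mu^2\in J$, then $u\in J$. In particular, multiplication by $\ell^m$ is injective on $B^e_i$.
\end{lem}

\begin{proof}
Repeated use of the hypothesis shows that
\begin{equation}\label{cancel}
y\in R_q,\quad \m^cy\subseteq J,\quad q+c\le\sigma\qquad\Longrightarrow\qquad y\in J.
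\end{equation}
Let $\partial_{jv}=\partial/\partial a_{jv}$ act on the coefficients of elements of $R$. This is a derivation of $R$ which annihilates all squares. So it preserves the ideal $J^{[2]}=(\theta_1^2,\dots,\theta_e^2)$. Also $\partial_{jv}\theta_j=x_v$, and $\partial_{jv}\theta_{j'}=0$ for $j'\ne j$.

First let $m=0$. We claim that $u^2\in J^c+J^{[2]}$ for $1\le c\le2i+1$. For $c=1$ this is given. Assume that it holds for some $c\le2i$, and write
$$u^2=z+\sum_{T\subseteq\{1,\dots,e\},\ |T|=c}y_T\prod_{j\in T}\theta_j,\qquad z\in J^{[2]},\quad y_T\in R_{2i-c}.$$
Fix $T=\{j_1,\dots,j_c\}$ and vertices $v_1,\dots,v_c$, not necessarily distinct. Apply $\partial_{j_1v_1}\cdots\partial_{j_cv_c}$. The left side becomes zero, and $z$ stays in $J^{[2]}$. A term indexed by $T'\ne T$ keeps a factor $\theta_j$ with $j\in T'\setminus T$. By the product rule, the term indexed by $T$ becomes $x_{v_1}\cdots x_{v_c}y_T$ modulo $J$. Hence $\m^cy_T\subseteq J$, and (\ref{cancel}) gives $y_T\in J$. This proves the claim for $c+1$. Since $J^{2i+1}$ is zero in degree $2i$, we conclude that $u^2\in J^{[2]}$.

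Let $K^2$ be the subfield of squares, and choose a $K^2$--linear map $\lambda:K\to K^2$ with $\lambda(1)=1$. Define an additive map $\pi$ on $S$ by $\pi(bx^\alpha)=\sqrt{\lambda(b)}\,x^{\alpha/2}$ if all entries of $\alpha$ are even, and $\pi(bx^\alpha)=0$ otherwise. As $\alpha$ and $\alpha/2$ have the same support, $\pi$ descends to $R$. It satisfies $\pi(1)=1$ and $\pi(y^2w)=y\pi(w)$. Applying $\pi$ to $u^2=\sum\theta_j^2w_j$ gives $u=\sum\theta_j\pi(w_j)\in J$.

Now let $m>0$ and put $u'=\ell^{\lfloor m/2\rfloor}u$. If $m$ is even, then $(u')^2\in J$. If $m$ is odd, then $\ell(u')^2\in J$. The derivations $\partial_{e+1,v}$ preserve $J$, so $x_v(u')^2\in J$ for every $v$, and (\ref{cancel}) again gives $(u')^2\in J$. By the case $m=0$ we have $u'\in J$. Thus $\ell^{\lfloor m/2\rfloor}u^2\in J$, and induction on $m$ finishes the proof.
\end{proof}

Put $D_j=\lfloor(r+1)/2^j\rfloor$ for $j\ge1$. Let $\sigma_0=r$, and $\sigma_j=D_j-1$ for $j\ge1$.

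\begin{prop}\label{regular}
For $0\le j\le k-2$ the following hold.
\begin{itemize}
\item[a.] The socle of $B^{r+j}$ is zero in degrees less than $\sigma_j$.
\item[b.] Multiplication by $\theta_{r+j+1}$ is injective from $B^{r+j}_{i-1}$ to $B^{r+j}_i$ for $i\le D_{j+1}$.
\end{itemize}
Consequently, $\dim B^{r+j}_i=g_i^{(j)}(\Delta)$ for $1\le j\le k-1$ and $i\le D_j$.
\end{prop}

\begin{proof}
We use induction on $j$. Let $0\le q<\sigma_j$, so $q\le r-1$. The hypothesis of Lemma \ref{socle} holds for $\theta_1,\dots,\theta_r$, as these form a regular sequence. If $j\ge1$, it holds for $\theta_{r+1},\dots,\theta_{r+j}$ by the earlier cases of [b], since $q+2\le D_j\le\dots\le D_1$. This proves [a]. Lemma \ref{frobenius} with $m=1$ now gives the injectivity in [b] whenever $2i-1\le\sigma_j$. That inequality is equivalent to $i\le D_{j+1}$. Finally, $B^r$ has Hilbert series $h(t)$, and by [b] each further quotient multiplies the series by $1-t$ in the stated degrees.
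\end{proof}

\begin{thm}\label{g-theorem}
Let $k\ge2$ and $0\le m\le(r+1)/2^{k-1}$. For integers $h_0,\dots,h_m$ the following are equivalent.
\begin{itemize}
\item[a.] They begin the $h$--vector of an $(r-1)$--dimensional complex which is $k$--CM over $\F_2$.
\item[b.] They begin the $h$--vector of an $(r-1)$--dimensional complex which is $k$--CM over every field.
\item[c.] The coefficients of $1,t,\dots,t^m$ in $(1-t)^{k-1}\sum_i h_it^i$ form an M--sequence.
\end{itemize}
\end{thm}

\begin{proof}
Clearly [b] implies [a]. If [a] holds, then by Proposition \ref{regular} the coefficients in [c] begin the Hilbert function of $B^{d+1}$. If [c] holds, extend the M--sequence by zeros and use Theorem \ref{stanley} to realize it as the $h$--vector of a shellable complex of dimension $d$. By Proposition \ref{skeleton}, the $(r-1)$--skeleton of this complex satisfies [b].
\end{proof}

For $k=2$ the necessity of [c] is the $g$--theorem of \cite{APP} in characteristic two. By Proposition \ref{failure}, the range of $m$ has to shrink as $k$ grows. Using powers of the last linear form, we can find the minimum of $h_i$ in a longer range.

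\begin{cor}\label{h bound}
Let $k\ge3$ and $1\le i\le(r+1)/2^{k-2}-2$. For every $n\ge r+k-1$, the minimum of $h_i$ over all $(r-1)$--dimensional complexes with $n$ vertices which are $k$--CM over $\F_2$ is
$$\binom{i+k-2}{i}+(n-r-k+1)\binom{i+k-3}{i-1}.$$
All of these minima are attained by $\Sigma(r,n,k)$.
\end{cor}

\begin{proof}
Let $1\le q\le i$. Then $2+(q-1)\le\sigma_{k-2}$. By Proposition \ref{regular} [a] and Lemma \ref{frobenius}, $\theta_{d+1}^{q-1}$ is injective on $B^d_1$. So $\dim B^d_q\ge n-d$. Through degree $i$, the Hilbert series of $B^d$ is therefore coefficientwise at least $(1+(n-d-1)t)/(1-t)$. In these degrees it equals $(1-t)^{k-2}h(t)$. Multiply by $(1-t)^{-(k-2)}$, whose coefficients are non--negative.
\end{proof}

Proposition \ref{regular} also constrains reliability polynomials. Let $G$ be a connected graph with $N$ vertices and $N-1+r$ edges, $r\ge1$. If edges fail independently with probability $t$, then $G$ stays connected with probability $(1-t)^{N-1}h(t)$, where $h$ belongs to the independence complex of the dual of the cycle matroid (see \cite[Section 4]{Sw}). If $G$ has girth at least $k$, this complex is $k$--CM over every field. So for each $1\le j<k$ the $j$th differences of the $h_i$ form an M--sequence through degree $D_j$. For instance, every connected simple graph has $h_i-2h_{i-1}+h_{i-2}\ge0$ for $i\le(r+1)/4$.

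\begin{prob}
Can $2^{k-1}$ in Theorem \ref{g-theorem} be replaced by a polynomial in $k$? Can $\F_2$ be replaced by $\Q$?
\end{prob}

\section{Rigidity and lower bounds}\label{rigidity}

Until Theorem \ref{LBT}, $d$ is any integer greater than one. Let $G$ be a graph whose vertices are placed at points $P_v\in\R^d$ with algebraically independent coordinates. A {\it motion} of $G$ is a family of vectors $Q_v\in\R^d$ such that
\begin{equation}\label{motion}
(P_u-P_v)\cdot(Q_u-Q_v)=0
\end{equation}
for all edges $uv$. The {\it closure} $\bar G$ is the graph of all pairs $uv$ which satisfy (\ref{motion}) for every motion of $G$. It does not depend on the choice of the $P_v$. We call $G$ {\it closed} if $\bar G=G$, and {\it $d$--rigid} if $\bar G$ is complete. Closures are closed, and so are induced subgraphs of closed graphs.

Parts [a] and [b] below are standard \cite{GSS}. Part [c] is the main step in Vill\'anyi's proof of the Lov\'asz--Yemini conjecture \cite{Vi}. It is stated in this form in \cite[Lemma 3.1]{KLM}.

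\begin{thm}\label{facts}\
\begin{itemize}
\item[a.] A $d$--rigid graph with $n\ge d+1$ vertices has at least $dn-\binom{d+1}{2}$ edges.
\item[b.] If two cliques of a closed graph share at least $d$ vertices, then their union is a clique.
\item[c.] A closed graph of minimum degree at least $d(d+1)$ has a vertex whose neighbors form a clique.
\end{itemize}
\end{thm}

We also need information about graphs which are nearly complete. The next lemma is of the type conjectured in \cite{KLM} and studied in \cite{HMN}. Its proof starts from the known duality between motions and quadrics \cite{BDGGZ}, and then counts parameters.

\begin{lem}\label{dense}
Let $G$ be a graph with $n=d+1+p$ vertices, $p\ge1$, which is not $d$--rigid. Suppose that its complement has $e$ edges and maximum degree $t$. Then $t>p/4$ or $e>\binom{p+1}{2}$.
\end{lem}

\begin{proof}
Let $W$ be the $e$--dimensional space of complex symmetric $n\times n$ matrices which vanish on the diagonal and on the edges of $G$. We regard them as bilinear forms. Let $\mathcal G$ be the Grassmannian of $p$--dimensional subspaces of $\C^n$, and let $\mathcal Y$ be the set of $Y\in\mathcal G$ on which some nonzero $C\in W$ vanishes identically. Since $\mathbb P(W)$ is projective, $\mathcal Y$ is Zariski closed. It is invariant under rescaling of the coordinates.

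For any generic placement $P$, some motion $Q$ makes the matrix $C_{uv}=(P_u-P_v)\cdot(Q_u-Q_v)$ nonzero. This matrix lies in $W$. Expanding the product shows that it vanishes on the $p$--dimensional space
$$\Big\{y:\ \sum y_v=0,\ \ \sum y_vP_v=0\Big\}.$$
As $P$ varies, these spaces are Zariski dense among the $p$--dimensional subspaces of the hyperplane $\sum y_v=0$. A general member of $\mathcal G$ can be moved into that hyperplane by rescaling. Hence $\mathcal Y=\mathcal G$.

Sort the pairs $(C,Y)$, with $C\ne0$ vanishing on $Y$, by the rank $\rho$ of $C$ and the dimension $b$ of the image $\bar Y$ of $Y$ in $\C^n/\ker C$. As $\bar Y$ is isotropic for a nondegenerate form, $b\le\min(p,\rho/2)$. Fix values of $\rho$ and $b$ for which the spaces $Y$ are dense in $\mathcal G$.

For a given $C$, such a $Y$ is specified by $Y_0=Y\cap\ker C$, by $\bar Y$, and by a linear map $\bar Y\to\ker C/Y_0$. These three choices depend on
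$$(p-b)(n-\rho-p+b),\qquad b(\rho-b)-\binom{b+1}{2},\qquad b(n-\rho-p+b)$$
parameters. Since $\dim\mathcal G=p(n-p)$, the spaces $Y$ belonging to one $C$ have codimension
$$c=(p-b)(\rho-b)+\binom{b+1}{2}.$$
Proportional matrices give the same spaces. So the set of matrices of rank $\rho$ in $W$ has dimension greater than $c$. This dimension is at most $e$. It is also at most $\rho t$. Indeed, a symmetric matrix of rank $\rho$ has a nonsingular principal submatrix of size $\rho$ and is a rational function of the corresponding rows, each of which has at most $t$ free entries. Thus $e>c$ and $\rho t>c$.

If $\rho\ge2p$, then
$$c-\binom{p+1}{2}=(p-b)\Big(\rho-b-\frac{p+b+1}{2}\Big)\ge0,$$
so $e>\binom{p+1}{2}$. If $\rho<2p$, then $(p-b)(\rho-b)+b^2/2$ is a decreasing function of $b$ on $[0,\rho/2]$. Therefore $c\ge\rho(p/2-\rho/8)\ge\rho p/4$, and $t>p/4$.
\end{proof}

A graph is {\it $c$--connected} if it has more than $c$ vertices and cannot be disconnected by deleting fewer than $c$ of them. Define
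$$\tau(d)=\sqrt d+7\ln d+2.$$
The following theorem makes no assumption on homology.

\begin{thm}\label{rigid}
Let $d$ and $s$ be integers with $d>s\ge\tau(d)$. Suppose that the graph of $\lk F$ is $(d-|F|)$--connected for every face $F$ of $\Delta$ with $0\le|F|\le s$. Then the graph of $\Delta$ is $d$--rigid.
\end{thm}

\begin{proof}
Suppose that the closure $\bar G$ of the graph of $\Delta$ is not complete. Cliques and adjacency refer to $\bar G$ unless another graph is named. We will construct a decreasing chain of $s-1$ vertex sets which are not cliques, and show that it shrinks too quickly to be that long.

For a face $F$, let $T(F)$ consist of $F$ and the vertices of $\lk F$. The hypothesis gives $|T(F)|\ge d+1$ when $|F|\le s$. The same holds when $|F|=s+1$, since each $w\in F$ has at least $d-s$ neighbors in the link of $F\setminus\{w\}$.

Call a face $F$ {\it loose} if $T(F)$ is not a clique. The empty face is loose, and subsets of loose faces are loose. For a loose face $F$ with $|F|\le s-1$, set
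$$X(F)=\{w\in V: F+w\text{ is a loose face}\},\qquad p(F)=|X(F)|-d-1.$$
Thus $F\subseteq X(F)\subseteq T(F)$. Let $H(F)$ be the graph of non--adjacent pairs in $X(F)$, and let $t(F)$ be its maximum degree. The vertices of $F$ are isolated in $H(F)$.

\medskip
{\bf Claim:} $1\le t(F)\le p(F)$.
\medskip

{\it Proof of claim:} Put $X=X(F)$ and let $L$ be the graph of $\lk F$. Consider a component $Z$ of $L-X$, and let $N(Z)\subseteq X\setminus F$ be the set of its outside neighbors in $L$. For $w\in Z$ the set $T(F+w)$ is a clique. If $ww'$ is an edge of $Z$, then the cliques $T(F+w)$ and $T(F+w')$ both contain $T(F+w+w')$, which has more than $d$ elements. By Theorem \ref{facts} [b],
$$U_Z=\bigcup_{w\in Z}T(F+w)=F\cup Z\cup N(Z)$$
is a clique. Since $F$ is loose, $U_Z\ne T(F)$. So $N(Z)$ separates $L$, and $|N(Z)|\ge d-|F|$. Hence $|U_Z\cap X|\ge d$. If $X$ were a clique, then attaching the $U_Z$ one at a time would show that $T(F)$ is a clique. Therefore $t(F)\ge1$.

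Now let $a,b\in X$ be distinct and non--adjacent, and let $A$ be the set of neighbors of $a$ in $X$. Then $F\subseteq A$. If $|A|<d$, there is a path from $a$ to $b$ in $L$ which avoids $A$. Let $a'$ be the first vertex of $X$ after $a$ on this path. Either $aa'$ is an edge of $L$, or $a$ and $a'$ lie in a common $N(Z)$. In both cases $a'\in A$, a contradiction. So $|A|\ge d$, and $a$ has degree at most $p(F)$ in $H(F)$. This proves the claim.

\medskip
If $|F|\le s-2$ and $w\in X(F)$, then the definitions give
\begin{equation}\label{nested}
X(F+w)\subseteq\{v\in X(F): v=w\text{ or $v$ is adjacent to }w\}.
\end{equation}
Consider the closed graph induced on $X(\emptyset)$. By (\ref{nested}) and the claim, none of its vertices has a neighborhood which is a clique. Theorem \ref{facts} [c] provides a vertex $w_1$ of degree less than $d(d+1)$ in this graph. Put $F_1=\{w_1\}$. Then $|X(F_1)|\le d(d+1)$, so $p(F_1)<d^2$.

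Given $F_l$ with $l\le s-2$, choose a vertex $w_{l+1}$ of maximum degree in $H(F_l)$ and put $F_{l+1}=F_l+w_{l+1}$. This is a loose face with $l+1$ vertices. For $1\le l\le s-1$ write $p_l=p(F_l)$ and $t_l=t(F_l)$, and let $e_l$ be the number of edges of $H(F_l)$. Set $p_s=0$ and $a_l=p_l-p_{l+1}$. Each $H(F_{l+1})$ is an induced subgraph of $H(F_l)$ which omits the $t_l$ neighbors of $w_{l+1}$ in $H(F_l)$. Using the claim for $l=s-1$, we obtain
\begin{equation}\label{steps}
t_1\ge\dots\ge t_{s-1}\ge1,\qquad a_l\ge t_l\quad(1\le l\le s-1).
\end{equation}

Let $j$ be the least index with $t_j\le p_j/4$, or $j=s-1$ if there is none. Then $1\le p_j\le(3/4)^{j-1}d^2$. Since $2/\ln(4/3)<7$,
\begin{equation}\label{fast}
j\le1+7\ln d.
\end{equation}

Put $u=s-j$ and $p=p_j$. We show that $u<\sqrt d+1$. This is clear if $j=s-1$. Otherwise $t_j\le p/4$. The graph induced on $X(F_j)$ is closed and not complete, so it is not $d$--rigid. Lemma \ref{dense} gives $e_j>\binom{p+1}{2}$. On the other hand, $e_l-e_{l+1}\le t_la_l$ for $l\le s-2$, and $e_{s-1}\le t_{s-1}(a_{s-1}+d+1)/2$. Therefore
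$$\binom{p+1}{2}<\sum_{l=j}^{s-1}t_la_l+\frac{(d+1)t_{s-1}}{2}.$$
The $u$ numbers $a_j,\dots,a_{s-1}$ add up to $p$. So (\ref{steps}) implies that $p\ge u$, that $t_{s-1}\le p/u$, and that for $l\ge j$,
$$t_la_l=t_l+t_l(a_l-1)\le a_l+\frac p4(a_l-1).$$
Hence
$$\frac{p(p+1)}{2}<p+\frac{p(p-u)}{4}+\frac{(d+1)p}{2u},$$
which simplifies to $(p+u)/2-1<(d+1)/u$. As $p\ge u$, we get $u(u-1)\le d$, and so $u<\sqrt d+1$. Together with (\ref{fast}) this gives $s=j+u<\tau(d)$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{LBT}
Let $k\ge2$ and $d=r+k-2$. Let $\Delta$ be an $(r-1)$--dimensional complex with $n$ vertices which is $k$--CM over some field. Assume that $r\ge\tau(d)+2$. Then the graph of $\Delta$ is $d$--rigid,
\begin{equation}\label{h2}
h_2(\Delta)\ge\binom k2+(k-1)(n-r-k+1),
\end{equation}
and for $2\le i\le r-\tau(d)$,
$$f_i(\Delta)\ge\binom{d+1}{i}+(n-d-1)\binom{d}{i-1}.$$
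For every $n\ge d+1$ the complex $\Sigma(r,n,k)$ satisfies all of these with equality.
\end{thm}

\begin{proof}
Let $F$ be a face with $|F|\le r-2$. Lemma \ref{vanishing}, applied to $\lk F$ with $q=0$ and $q=1$, shows that the graph of $\lk F$ is $(d-|F|)$--connected.

Now let $2\le i\le r-\tau(d)$ and $|F|\le i-2$. Put $d'=d-|F|$ and $s'=r-2-|F|$. Then $d'>s'\ge r-i\ge\tau(d)\ge\tau(d')$. By the first paragraph, Theorem \ref{rigid} applies to $\lk F$ with these parameters. So the graph of $\lk F$ is $d'$--rigid. The case $F=\emptyset$ is the first assertion. Theorem \ref{facts} [a] and Lemma \ref{MPW} give the bound on $f_i$. Since $h_2=f_2-(r-1)n+\binom r2$, the case $i=2$ says that $h_2(\Delta)\ge h_2(\Sigma(r,n,k))$, which is (\ref{h2}).
\end{proof}

For fixed $k$ the theorem covers all but $O(\sqrt r)$ entries of the $f$--vector. For large $r$ its hypothesis allows $k$ up to $r^2-O(r\log r)$. In view of Proposition \ref{failure}, the least $k\ge2$ for which (\ref{h2}) can fail is therefore $(1-o(1))r^2$. The same examples show that $\tau(d)$ in Theorem \ref{rigid} is optimal up to an additive term $O(\log d)$.

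Theorem \ref{rigid} also applies to complexes which are only $2$--CM but have highly connected links. Chudnovsky and Nevo conjectured that the graph of a flag sphere of dimension $r-1\ge4$ is $(r+1)$--rigid \cite{CN}.

\begin{cor}
Let $\Delta$ be a flag triangulation of the $(r-1)$--sphere. If $s$ is an integer with $\tau(2r-2-s)\le s\le r-2$, then the graph of $\Delta$ is $(2r-2-s)$--rigid. In particular, it is $(r+1)$--rigid when $r\ge37$.
\end{cor}

\begin{proof}
Athanasiadis proved that the graph of a flag pseudomanifold of dimension $q$ is $2q$--connected \cite{At}. So for $|F|\le s$ the graph of $\lk F$ has connectivity at least $2(r-1-|F|)\ge(2r-2-s)-|F|$. Apply Theorem \ref{rigid}. For the last statement take $s=r-3$, and note that $\tau(r+1)\le r-3$ when $r\ge37$.
\end{proof}

\begin{prob}
Let $r\ge3$ and $2\le k\le r^2-3r+3$. Does $\Sigma(r,n,k)$ minimize $h_i$ among $(r-1)$--dimensional $k$--CM complexes with $n$ vertices for every $i<r$?
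\end{prob}

\end{document}
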